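\documentclass[12pt]{extarticle}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf On the Least Prime in an Arithmetic Progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent Using the recent zero-free half-plane for Dirichlet $L$-functions, we prove that for every integer $q \geq 2$, each reduced residue class modulo $q$ contains a prime less than $q^5$.
\end{abstract}

\section{Introduction}

For an integer $q \geq 2$, let $P(q)$ be the least number such that every reduced residue class modulo $q$ contains a prime not exceeding $P(q)$. Linnik \cite{linnik} proved in 1944 that there are absolute constants $C$ and $L$ for which
\begin{equation} \label{linnikbound}
P(q) \leq C q^L.
\end{equation}
After many reductions of the exponent, Heath-Brown \cite{heathbrown} obtained $L=5.5$ in 1992 and Xylouris \cite{xylouris} obtained $L=5$ in 2011. Sieve-theoretic proofs have since been given by Matom\"aki, Merikoski and Ter\"av\"ainen \cite{mmt} with $L=350$ and by Granville \cite{granville} with $L=138$. All of these arguments take $q$ to be sufficiently large, and none supplies a value of $C$.

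Completely explicit bounds are known on the Generalised Riemann Hypothesis, by the work of Bach and Sorenson \cite{bachsorenson} and of Lamzouri, Li and Soundararajan \cite{lls}. Without that hypothesis, the estimates of Bennett, Martin, O'Bryant and Rechnitzer \cite{bmor} give, for large $q$, a bound which is exponential in $\sqrt{q}\log^3 q$. In 2024, Fiori \cite{fiori} verified that
\begin{equation} \label{fioribound}
P(q) < 3 \varphi(q) \log q \log \varphi(q) \qquad (3<q<10^8),
\end{equation}
and observed that no explicit form of (\ref{linnikbound}) was known for all moduli. Then, in September 2026, OpenAI \cite{openai} showed that every Dirichlet $L$-function, including $\zeta(s)$, satisfies
\begin{equation} \label{halfplane}
L(s,\chi) \neq 0 \qquad (\re s > 7/8).
\end{equation}
Applied to each character separately, this gives $P(q) \ll (q \log q)^8$ with a computable constant.

Our aim is to show that Xylouris's exponent is admissible with $C=1$ and with no exceptional moduli.

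\begin{thm} \label{main1}
Let $q \geq 2$ and $(a,q)=1$. Then there is a prime $p \equiv a \pmod q$ with $p<q^5$.
\end{thm}

The same proof gives a second bound, which is smaller than $q^4$ once $q \geq 10^{24}$.

\begin{thm} \label{main2}
For every $q \geq 2$ we have $P(q) < (4 \log q)^{10} q^3$.
\end{thm}

Apart from classical facts, we rely on three results. Two of them are (\ref{fioribound}) and (\ref{halfplane}). The third is Theorem 1.1 of Ramar\'e and Zuniga-Alterman \cite{rza}, which implies that
\begin{equation} \label{doublesum}
\sum_{d_1, d_2 \leq X} \frac{\mu(d_1)\mu(d_2)}{[d_1,d_2]} \leq
\begin{cases} 0.445 & \text{if } 422 \leq X < 10^8, \\ 0.7 & \text{if } X \geq 10^8. \end{cases}
\end{equation}
We quote all three from preprints. A reader who prefers to regard (\ref{halfplane}) as a hypothesis should read both theorems as conditional upon it.

We detect zeros with a truncated M\"obius series, as in the density theorems of Carlson \cite{carlson} and Ingham \cite{ingham}. The difficulty lies in the constants: at $q=10^8$ we have only a factor of $q^{1/4}=100$ in hand, and this must absorb every logarithm. We therefore bound the weighted sum over zeros directly, without first counting them. The zeros of a single $L$-function are controlled by the positivity in the Hadamard product, as in \cite{bachsorenson} and \cite{lls}. For the mean square of our coefficients we pass to complementary divisors, a device found in the work of Dress, Iwaniec and Tenenbaum \cite{dit} and of Helfgott \cite{helfgott}. The latter also gains a constant by removing the even integers; we remove the multiples of $2$, $3$ and $5$.

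If unspecified constants are allowed, then (\ref{halfplane}) and the density theorem of Huxley \cite{huxley} already give $P(q) \ll_{\epsilon} q^{12/5+\epsilon}$. The point of our theorems is that they apply to every modulus. Kanold \cite{kanold} conjectured that $P(q)<q^2$ for all $q \geq 2$, and a natural next step would be to obtain the exponent $4$ in the range $10^8 \leq q < 10^{24}$.

\section{The Proof}

\subsection{The Setup}

The small moduli will be covered by (\ref{fioribound}), so suppose that $q \geq 10^8$ and $(a,q)=1$. Put $\ell=\log q>18.42$, and let $x$ be any number with
\begin{equation} \label{xrange}
x \geq (2\ell)^{10} q^3 > 10^{39}.
\end{equation}
We write $s=\sigma+it$, and $\rho=\beta+i\gamma$ runs over non-trivial zeros with multiplicity. Given a character $\chi$ modulo $q$, let $\chi^*$ be the primitive character inducing it, let $q^*$ be its conductor, and define $\kappa \in \{0,1\}$ by $\chi(-1)=(-1)^\kappa$. The functional equation \cite[Ch.~10]{mv} reads
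\begin{equation} \label{fe}
L(s,\chi^*) = \varepsilon\, 2^s \pi^{s-1} (q^*)^{1/2-s}\, \Gamma(1-s) \sin\Big(\frac{\pi(s+\kappa)}{2}\Big) L(1-s,\overline{\chi^*}), \qquad |\varepsilon|=1.
\end{equation}
If $\chi$ is not the principal character $\chi_0$, then the Hadamard product \cite[Ch.~12]{davenport} gives
\begin{equation} \label{hadamard}
\begin{split}
\sum_{\rho} \re \frac{1}{5/4-\rho} &= \frac12 \log \frac{q^*}{\pi} + \frac12 \frac{\Gamma'}{\Gamma}\Big(\frac58+\frac{\kappa}{2}\Big) + \re \frac{L'}{L}\Big(\frac54,\chi^*\Big) \\
&\leq Z := \frac{\ell}{2}+2.71,
\end{split}
\end{equation}
because $\Gamma'/\Gamma(9/8)<-0.388$ and $-\zeta'/\zeta(5/4)<3.467$. Note that $Z<0.65\ell$.

Let $w(u)=6u(1-u)$ for $0 \leq u \leq 1$ and $w(u)=0$ for $u>1$. We define
$$W(s) = \int_0^1 w(u)u^{s-1}du = \frac{6}{(s+1)(s+2)}, \qquad h(s) = \frac{s-0.226}{(s-1/2)(s+1/4)},$$
and
$$H(s) = (x^{s/2}-x^{1/4})\, h(s) W(s), \qquad f(n) = \frac{1}{2\pi i} \int_{(2)} H(s)^2 n^{-s} ds.$$
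The function $H$ is holomorphic for $\sigma>-1/4$. The weight $f(n)$ is real, and moving the contour to the right shows that it vanishes for $n \geq x$. Hence the class $a$ contains a prime less than $x$ as soon as the sum
$$R(x) := \sum_{p \equiv a \,(\mathrm{mod}\, q)} f(p) \log p$$
is positive.

We begin with the terms for which crude bounds suffice. For $0 \leq \sigma \leq 3/5$ we have
$$\bigg| \frac{x^{s/2}-x^{1/4}}{s-1/2} \bigg| = x^{1/4} \bigg| \int_1^{\sqrt{x}} u^{s-3/2} du \bigg| \leq x^{3/10} \min\Big(10, \frac{2}{|t|}\Big).$$
Since $|s-0.226| \leq |s+1/4|$ and $|W(s)| \leq 3$ whenever $\sigma \geq 0$, it follows that
\begin{equation} \label{crude}
|H(s)|^2 \leq \frac{1000\, x^{3/5}}{1+t^2} \qquad (0 \leq \sigma \leq 3/5).
\end{equation}
In particular $|f(n)| \leq 500 (x/n)^{3/5}$. We also have $\sum_{p | q} \log p \leq \ell$ and
$$\sum_p \sum_{k \geq 2} \frac{\log p}{p^{3k/5}} \leq -3\frac{\zeta'}{\zeta}(6/5) < 15.$$
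So, with an error of at most $1000\, \ell x^{3/5}$, we may replace $\sum_p \chi(p) f(p) \log p$ by
$$\sum_n \Lambda(n) \chi^*(n) f(n) = -\frac{1}{2\pi i} \int_{(2)} \frac{L'}{L}(s,\chi^*) H(s)^2 ds.$$

We move this contour to $\sigma=-1/8$ in the usual way. On the new line,
$$|H(s)|^2 \leq \frac{4 \cdot 9 \cdot 36\, x^{1/2}}{|(s-1/2)(s+1)(s+2)|^2} \leq \frac{1300\, x^{1/2}}{(1+t^2)^2},$$
and (\ref{fe}) gives
$$\frac{L'}{L}(s,\chi^*) = -\frac{L'}{L}(1-s,\overline{\chi^*}) - \log\frac{q^*}{2\pi} - \frac{\Gamma'}{\Gamma}(1-s) + \frac{\pi}{2} \cot \frac{\pi(s+\kappa)}{2}.$$
These four terms are bounded by $8$, $\ell$, $1+2|t|$ and $8$ respectively. The new integral therefore contributes at most $1100\, \ell x^{1/2} < \ell x^{3/5}$.

Next we consider the residues. By (\ref{crude}), a trivial zero at $s=0$ contributes at most $60\,\ell x^{3/5}$. If $\beta \leq 3/5$, then $\re (5/4-\rho)^{-1} \geq 0.65/(1+\gamma^2)$. Thus, for $\chi \neq \chi_0$, such zeros contribute at most $1000\, \ell x^{3/5}$ in total, by (\ref{hadamard}) and (\ref{crude}). For $\chi=\chi_0$, the pole contributes
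$$H(1)^2 = 1.2384^2 (x^{1/2}-x^{1/4})^2 > 1.533\, x.$$
By (\ref{halfplane}), each zero of $\zeta(s)$ has $|H(\rho)|^2 \leq 36 x^{7/8}/\gamma^2$. The classical bound $\sum_\rho \gamma^{-2}<0.05$ then shows that these zeros contribute at most $2x^{7/8}$.

Finally, (\ref{xrange}) gives
$$2100\, q \ell x^{3/5} + 2x^{7/8} \leq \bigg( \frac{2100}{16\, \ell^3 q^{1/5}} + \frac{2}{x^{1/8}} \bigg) x < 0.001\, x.$$
By the orthogonality of characters we conclude that
\begin{equation} \label{reduction}
\varphi(q) R(x) > 1.53\, x - \Sigma, \qquad \text{where} \quad \Sigma = \sum_{\chi \neq \chi_0} \sum_{\substack{L(\rho,\chi^*)=0 \\ 3/5<\beta \leq 7/8}} |H(\rho)|^2.
\end{equation}
The restriction $\beta \leq 7/8$ is justified by (\ref{halfplane}).

\subsection{Detecting the zeros}

If $\rho$ is a zero of $L(s,\chi^*)$, then so is $1-\overline{\rho}$. Every term of the sum in (\ref{hadamard}) is positive, and so
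\begin{equation} \label{paired}
\sum_{\beta>3/5} K(\rho) \leq Z, \qquad \text{where} \quad K(s) = \re \bigg( \frac{1}{5/4-s} + \frac{1}{1/4+s} \bigg).
\end{equation}
The function $h$ was chosen to match $K$. Indeed, on the line $\sigma=7/8$ we have
$$|h(s)|^2 = \frac{0.649^2+t^2}{(9/64+t^2)(81/64+t^2)} \leq \frac{27/64+t^2}{(9/64+t^2)(81/64+t^2)} = \frac23 K(s).$$
Now let $\sigma=7/8-\theta$ with $0 \leq \theta \leq 11/40$. Throughout this strip,
$$\frac{\partial}{\partial \sigma} \log \frac{K(s)}{|h(s)|^2} \leq \frac83 + \frac{2}{\sigma-1/2} + \frac{2}{\sigma+1/4} < 25.1.$$
Moreover $x^{1/4-\sigma/2} \leq 10^{-7}+0.05\,\theta$, by (\ref{xrange}) and convexity in $\theta$. Together these give
\begin{equation} \label{match}
|H(s)|^2 \leq 0.667\, K(s)\, x^{\sigma} e^{26\theta}\, |W(s)|^2.
\end{equation}

To bound $W$ at a zero, we set
$$c(n) = \sum_{\substack{d | n \\ d \leq q}} \mu(d) \qquad \text{if } n>q \text{ and } (n,30)=1,$$
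and $c(n)=0$ otherwise. Let $\chi \neq \chi_0$, and let $\chi'$ be the character modulo $30q$ which it induces. We put
$$M(s,\chi) = \sum_{d \leq q} \frac{\mu(d)\chi'(d)}{d^s}, \qquad G(y,\chi) = \sum_n c(n) \chi(n) w(n/y).$$
Then $G(y,\chi)=0$ for $y \leq q$, and
$$G(y,\chi) = \sum_{d \leq q} \mu(d) \chi'(d) \sum_m \chi'(m) w(dm/y) - w(1/y).$$
Partial summation shows that this is a bounded function of $y$. The identity
\begin{equation} \label{mellin}
\int_q^{\infty} G(y,\chi) y^{-s} \frac{dy}{y} = \big( L(s,\chi') M(s,\chi) - 1 \big) W(s),
\end{equation}
which is immediate for $\sigma>1$, therefore holds for $\sigma>0$. At a zero it yields
$$|W(\rho)| \leq \int_q^{\infty} |G(y,\chi)| y^{-\beta} \frac{dy}{y}.$$

Let
$$Y = 0.6\, \ell q^{3/2}, \qquad v(y) = y^{-7/8} \max\bigg(1, \Big(\frac{y}{10Y}\Big)^{11/40}\bigg).$$
By (\ref{xrange}) we have $e^{-13}\sqrt{x} \geq 32 e^{-13} \ell^5 q^{3/2} > 10Y$. So for $\beta=7/8-\theta$ in our range,
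$$x^{\beta/2} e^{13\theta} y^{-\beta} = x^{7/16} y^{-7/8} \bigg( \frac{e^{13} y}{\sqrt{x}} \bigg)^{\theta} \leq x^{7/16} v(y).$$
We insert these bounds in (\ref{match}), sum over $\rho$ using (\ref{paired}), and then sum over $\chi$ using Minkowski's inequality. Writing $V(y)^2 = \sum_{\chi \neq \chi_0} |G(y,\chi)|^2$, we arrive at
\begin{equation} \label{sigmabound}
\Sigma \leq 0.667\, Z x^{7/8} (I_1+I_2)^2,
\end{equation}
where
$$I_1 = \int_q^Y V(y) y^{-7/8} \frac{dy}{y}, \qquad I_2 = \int_Y^{\infty} V(y) v(y) \frac{dy}{y}.$$
We will bound $I_1$ through the mean square of $c(n)$, and $I_2$ through the functional equation.

\subsection{Arithmetic estimates}

Let $g$ be a divisor of $30$ and let $J$ be an interval of length $|J|$. By inspecting one period, we find that
\begin{equation} \label{count}
\bigg| \# \{ n \in J : (n,g)=1 \} - \frac{\varphi(g)}{g} |J| \bigg| \leq \frac{28}{15}.
\end{equation}

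For $z>0$, define
$$b(n,z) = \sum_{\substack{d | n \\ d<z}} \mu(d), \qquad S(z) = \sum_{\substack{d_1,d_2<z \\ (d_1d_2,30)=1}} \frac{\mu(d_1)\mu(d_2)}{[d_1,d_2]}.$$
Thus $S(z)$ is the mean value of $b(n,z)^2$ over the integers $n$ coprime to $30$. We claim that
\begin{equation} \label{Sbound}
\frac{4}{15} S(z) \leq \begin{cases} 0.445 & \text{if } z \leq 10^8, \\ 0.7 & \text{for all } z. \end{cases}
\end{equation}
The left side is at most the mean value of $b(n,z)^2$ over all positive integers, so for $z>422$ the claim follows from (\ref{doublesum}). It is trivial for $z \leq 1$.

Suppose then that $1<z \leq 422$ and $(n,30)=1$, and let $\nu$ be the number of primes below $z$ which divide $n$. As $7 \cdot 11 \cdot 13>422$, we have $b(n,z)=1-\nu+j$ with $0 \leq j \leq \binom{\nu}{2}$. Hence
$$b(n,z)^2 \leq (\nu-1)^2 \max\bigg(1, \frac{(\nu-2)^2}{4}\bigg) \leq (\nu-1)^2 + 20 \binom{\nu}{5}.$$
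Over a full period, $\nu$ is a sum of independent indicator variables. Its mean is $\tau=\sum_{7 \leq p<z} 1/p$, and $\tau<1.1$ by \cite[(3.20)]{rs}. It follows that
$$S(z) \leq (\tau-1)^2+\tau+\tau^5/6<1.4,$$
which completes the proof of (\ref{Sbound}).

In what follows, $B$ denotes an upper bound for $\frac{4}{15}S(z)$ on $0<z \leq Y/q$. We may always take $B=0.7$. If $q \leq 10^{13}$, then $Y/q<10^8$ and we may take $B=0.445$. We now show that for $y \leq Y$ and any interval $J \subseteq (q,y]$,
\begin{equation} \label{meansquare}
\sum_{n \in J} c(n)^2 \leq \frac54 \bigg( B|J| + \frac{2y^2}{q^2} \bigg).
\end{equation}
Given $n \in J$ coprime to $30$, write $n=km$, where $k$ is square-full, $m$ is square-free and $(k,m)=1$. Let $k_0$ be the product of the $\omega(k)$ distinct primes dividing $k$, so that $k_0 \leq \sqrt{k}$. Since $k_0m>1$, passing to complementary divisors gives
$$c(n) = -\sum_{\substack{d | k_0m \\ d>q}} \mu(d) = -\mu(k_0m) \sum_{e | k_0} \mu(e)\, b\Big(m, \frac{k_0m}{eq}\Big).$$
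By Cauchy's inequality,
$$c(n)^2 \leq 2^{\omega(k)} \sum_{e | k_0} b\Big(m, \frac{k_0m}{eq}\Big)^2.$$
Fix $k$ and $e$, and put $\lambda=k_0/(eq)$. We sum over $m$, retaining only the conditions $km \in J$ and $(m,30)=1$. After expanding the square, we must count, for each pair $d_1,d_2$ coprime to $30$, those $m$ which are divisible by $[d_1,d_2]$ and satisfy $\lambda m>\max(d_1,d_2)$. This is done by (\ref{count}). Only pairs with $d_1,d_2<\lambda y/k \leq y/(q\sqrt{k})$ can occur, and so
$$\sum_{\substack{km \in J \\ (m,30)=1}} b(m,\lambda m)^2 \leq \frac{4}{15} \int_{ku \in J} S(\lambda u)\, du + \frac{2y^2}{kq^2} \leq \frac1k \bigg( B|J| + \frac{2y^2}{q^2} \bigg).$$
To sum over $e$ and $k$, we use the value $\sum_p 1/(p(p-1))=0.77315\ldots$, of which the primes $p \geq 13$ contribute less than $0.0236$. This gives
$$\sum_k \frac{4^{\omega(k)}}{k} = \prod_{p \geq 7} \bigg( 1+\frac{4}{p(p-1)} \bigg) < \frac{23}{21} \cdot \frac{57}{55} \exp(0.0944) < \frac54,$$
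and (\ref{meansquare}) follows.

Now let $q<y \leq Y$ and $r=q/y$. The sets $\{u : w(u/y)>\alpha\}$ with $0<\alpha<3/2$ are intervals, so we can insert the weight $w(n/y)$ by integrating over $\alpha$. Consider first the integers $n=a'+qj$ in a reduced class $a'$. With $g=30/(30,q)$, such an $n$ is coprime to $30$ precisely when a fixed translate of $j$ is coprime to $g$. From (\ref{count}) we get
\begin{equation} \label{class}
\varphi(q) \sum_{\substack{n \equiv a' \,(\mathrm{mod}\, q) \\ (n,30)=1}} w(n/y) \leq \varphi(q) \bigg( \frac{\varphi(g)y}{gq} + \frac{14}{5} \bigg) \leq \frac{4y}{15}(1+10.5r).
\end{equation}
Similarly, since $\int_r^1 w(u)du=(1-r)^2(1+2r)$, we obtain from (\ref{meansquare}) that
\begin{equation} \label{weighted}
\begin{split}
\sum_n c(n)^2 w(n/y) &\leq \frac54 \bigg( By(1-r)^2(1+2r) + \frac{3y^2}{q^2} \bigg) \\
&\leq \frac54 \Big( (B+0.005)\, y(1-r)^2(1+2r) + 300 \Big).
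\end{split}
\end{equation}
The last step is clear for $y \leq 10q$. For larger $y$ it holds because $(1-r)^2(1+2r) \geq 0.972$ and $y/q^2 \leq Y/q^2<0.0012$.

By orthogonality, and Cauchy's inequality in each reduced class, $V(y)^2$ is at most the product of the bounds in (\ref{class}) and (\ref{weighted}). As $(1+2r)(1+10.5r) \leq (1+6.25r)^2$, we deduce that
$$V(y) \leq Dy\,(1+5.25r-6.25r^2) + 34\sqrt{y}, \qquad D = \bigg( \frac{B+0.005}{3} \bigg)^{1/2}.$$
The quantity $5.25r-6.25r^2$ is positive for $y>Y$, and
$$\int_q^{\infty} (5.25r-6.25r^2)\, y^{1/8} \frac{dy}{y} = \frac83 q^{1/8}.$$
The term $34\sqrt{y}$ contributes at most $91q^{-3/8}<0.1$ to $I_1$. Therefore
\begin{equation} \label{I1}
I_1 \leq D \bigg( 8Y^{1/8} - \frac{16}{3} q^{1/8} \bigg) + 0.1.
\end{equation}

\subsection{Analytic estimates}

We next bound $L(s,\chi')$ on the line $\sigma=0$, where $\chi \neq \chi_0$. By (\ref{fe}),
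$$|L(it,\chi^*)|^2 \leq \frac{q^*}{2\pi}\, t \coth\Big(\frac{\pi t}{2}\Big) |L(1+it,\chi^*)|^2.$$
To pass from $\chi^*$ to $\chi'$ we must multiply by the factors $1-z_p$, where $z_p=\chi^*(p)p^{-it}$ and $p | 30q$. If $p \nmid 30q^*$, then $|1-z_p|^2 \leq 4<p$, so these factors are accounted for on replacing $q^*$ by $q$. For $p | 30$, we combine $1-z_p$ with the Euler factor of $L(1+it,\chi^*)$ and use
$$\max_{|z| \leq 1} \bigg| \frac{1-z}{1-z/p} \bigg| = \frac{2p}{p+1}.$$
The product of these three maxima is $10/3$. Thus
\begin{equation} \label{Lzero}
|L(it,\chi')|^2 \leq \frac{100}{9} \cdot \frac{q}{2\pi}\, t \coth\Big(\frac{\pi t}{2}\Big) \bigg| \sum_{(n,30)=1} \frac{\chi^*(n)}{n^{1+it}} \bigg|^2.
\end{equation}

We split this series at $N=30\,\ell \sqrt{q}\,|1+it|$. By the P\'olya--Vinogradov inequality \cite[Ch.~23]{davenport}, the sum of $\chi^*(n)$ over the integers coprime to $30$ in any interval is at most $8\ell\sqrt{q}$ in absolute value. The terms with $n>N$ therefore contribute at most $8\ell\sqrt{q}\,|1+it|/N=4/15$. The others contribute at most
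$$\sum_{\substack{n \leq N \\ (n,30)=1}} \frac1n \leq \frac{4}{15} \bigg( \log N + \gamma_0 + \sum_{p | 30} \frac{\log p}{p-1} \bigg) + \frac8N < \frac{4}{15}(\log N+2.223),$$
where $\gamma_0$ is Euler's constant. So the series is bounded by
$$\frac{4}{15} \bigg( \frac{\ell}{2} + \log \ell + 6.63 + \log|1+it| \bigg) \leq \frac{4}{15} \cdot 1.02\, \ell\, (1+t^2)^{1/36},$$
and (\ref{Lzero}) becomes
$$|L(it,\chi')|^2 \leq 0.131\, q \ell^2\, t \coth\Big(\frac{\pi t}{2}\Big) (1+t^2)^{1/18}.$$

We need to integrate this against $|W(it)|^2=36/((1+t^2)(4+t^2))$. Using the identity $t\coth(\pi t/2)=|t|+2|t|/(e^{\pi|t|}-1)$, we find that
\begin{align*}
\int_{-\infty}^{\infty} \frac{t \coth(\pi t/2)(1+t^2)^{1/18}}{(1+t^2)(4+t^2)}\, dt
&\leq \int_1^{\infty} \frac{u^{1/18}}{u(u+3)}\, du + \int_0^{\infty} \frac{t}{e^{\pi t}-1}\, dt \\
&= \frac13 \bigg( \frac{3^{1/18}\pi}{\sin(\pi/18)} - 18 + \int_0^1 \frac{u^{1/18}}{u+3}\, du \bigg) + \frac16 \\
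&< 0.674,
\end{align*}
the last integral being less than $\log(4/3)$. Also, orthogonality and (\ref{count}) give
$$\sum_{\chi \neq \chi_0} |M(it,\chi)|^2 \leq q \Big( \frac{4q}{15}+2 \Big) < 0.267\, q^2.$$

For fixed $q$, the right side of (\ref{mellin}) is holomorphic and $O((1+|t|)^{-5/4})$ in the strip $0 \leq \sigma \leq 2$. We may thus apply Mellin inversion, move to the line $\sigma=0$ and use Plancherel's theorem. Since $\frac{1}{2\pi}\int|W(it)|^2dt=3$, the triangle inequality yields
\begin{align*}
\bigg( \int_q^{\infty} V(y)^2 \frac{dy}{y} \bigg)^{1/2}
&\leq \bigg( \frac{36}{2\pi} \cdot 0.131 \cdot 0.674 \cdot 0.267 \bigg)^{1/2} \ell q^{3/2} + \sqrt{3q} \\
&< 0.368\, \ell q^{3/2}.
\end{align*}
On the other hand,
$$\int_Y^{\infty} v(y)^2 \frac{dy}{y} = \bigg( \frac47 + \Big(\frac56-\frac47\Big) 10^{-7/4} \bigg) Y^{-7/4} < 0.76^2\, Y^{-7/4}.$$
By the Cauchy--Schwarz inequality and the definition of $Y$,
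\begin{equation} \label{I2}
I_2 < 0.467\, Y^{1/8}.
\end{equation}

\subsection{A Lower Bound for $R(x)$}

We have $Y^{1/8}<0.9382\, \ell^{1/8}q^{3/16}$. Take first $B=0.7$, so that $D<1/2$. Then (\ref{I1}) and (\ref{I2}) give
$$I_1+I_2 < 4.2\, \ell^{1/8} q^{3/16}.$$
With the choice $x=(4\ell)^{10}q^3$, we get from (\ref{sigmabound}) that
$$\Sigma < 0.667 \cdot 0.65 \cdot 4.2^2\, \ell^{5/4} q^{3/8} x^{7/8} < 1.36\, x.$$
Hence $R(x)>0$ by (\ref{reduction}), and Theorem \ref{main2} holds for all $q \geq 10^8$. For $q>10^{13}$ we have $(4\ell)^{10}<q^2$, so Theorem \ref{main1} holds for these moduli as well.

Suppose now that $10^8 \leq q \leq 10^{13}$, and let $x=q^5$, which satisfies (\ref{xrange}). Here we may take $B=0.445$, so that $D=\sqrt{0.15}=0.38729\ldots$. Since $q^{1/8} \geq 10$, the bounds (\ref{I1}) and (\ref{I2}) give
$$I_1+I_2 < 3.35\, \ell^{1/8} q^{3/16} - 20.5.$$
Write $q=10^8u$ with $u \geq 1$. Then $\ell \leq 18.421\, u^{1/18}$, whence $Z \leq 11.93\, u^{1/18}$ and
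$$I_1+I_2 < 152.5\, u^{1/5} - 20.5 \leq 132\, u^{1/4}.$$
The last step follows from the inequality $u^{1/4}-1 \geq \frac54(u^{1/5}-1)$. As $x^{1/8}=10^5u^{5/8}$, we obtain
$$\Sigma < \frac{0.667 \cdot 11.93 \cdot 132^2}{10^5}\, u^{5/9-5/8}\, x < 1.39\, x.$$
By (\ref{reduction}) we have $\varphi(q)R(x)>0.14\,x$, and so Theorem \ref{main1} holds for all $q \geq 10^8$.

For $3<q<10^8$, Fiori's computation (\ref{fioribound}) gives $P(q)<3q\log^2 q$, which is stronger than either theorem. Finally, $P(2)=3$ and $P(3)=7$. This completes the proof of both theorems.

\end{document}
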